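\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Aligned plane drawings of Delaunay-graphs\\ for arbitrary Jordan regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A drawing of the Delaunay-graph of a point set with respect to a family of regions is aligned if each edge stays within all regions that contain its two endpoints. Keszegh and P\'alv\"olgyi showed that finite pseudo-disk families always admit an aligned plane drawing. We prove that an arbitrary finite family of Jordan regions admits one if and only if all its subfamilies of at most four regions do, and that four is best possible. For non-piercing families, and more generally when no two regions cross, the only obstruction is an edge whose endpoints lie in different components of the intersection of two regions.
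\end{abstract}

\section{Introduction}

The straight-line drawing of the classical Delaunay triangulation has two useful properties: it has no crossings, and each edge is contained in every disk that contains its endpoints. In this paper we replace the disks by arbitrary Jordan regions, and determine when the two properties can still be achieved together. We begin with the definitions.

\begin{defi}
A \emph{Jordan region} is the union of a simple closed curve in the plane and its inside. Let $\F$ be a family of Jordan regions and $S$ a finite point set. The \emph{Delaunay-graph} $\D(S,\F)$ has vertex set $S$, and $e=\{p,q\}$ is an edge if $F\cap S=e$ for some $F\in\F$. Such an $F$ is a \emph{defining region} of $e$.
\end{defi}

Throughout, no point of $S$ lies on the boundary of a member of $\F$. We make no assumption on how the boundaries meet each other.

\begin{defi}
For an edge $e$, let $\F_e$ consist of all members of $\F$ that contain both endpoints of $e$. A drawing of $e$ is \emph{aligned} with $\F$ if it lies in the interior\footnote{For finite $\F$ this means that it lies in the interior of each member of $\F_e$. If the boundaries are in general position, then edges can be pushed off them, and it makes no difference whether we ask for the interior.} of $\bigcap\F_e$. A drawing of a set of edges is aligned if each of its edges is.
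\end{defi}

A family is a \emph{pseudo-disk family} if any two of the boundaries have at most two common points. For convex pseudo-disks the straight-line drawing is plane and aligned \cite{MSW}. Convexity was removed by the following theorem, which was applied to the coloring of Delaunay-edges in \cite{AKP}.

\begin{thm}[Keszegh and P\'alv\"olgyi \cite{KP}]\label{thm:KP}
If $\F$ is a finite pseudo-disk family, then $\D(S,\F)$ has an aligned plane drawing for every $S$.
\end{thm}

Beyond pseudo-disks an aligned plane drawing need not exist. Our main result says that, with no hypothesis on the family, every failure is caused by at most two edges and at most four regions.

\begin{thm}\label{thm:helly}
For any finite family $\F$ of Jordan regions and any finite point set $S$, the following are equivalent.
\begin{itemize}
\item[(a)] $\D(S,\F)$ has a plane drawing aligned with $\F$.
\item[(b)] Every set of at most two edges of $\D(S,\F)$ has a plane drawing aligned with $\F$.
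\item[(c)] For every $\F'\subseteq\F$ with $|\F'|\le 4$, the graph $\D(S,\F')$ has a plane drawing aligned with $\F'$.
\end{itemize}
The number $4$ in (c) cannot be replaced by $3$.
\end{thm}

For a wide class of families we can name the obstruction.

\begin{defi}
An edge $e$ is \emph{split} if there are $F,F'\in\F_e$ such that the endpoints of $e$ lie in different components of $\inte F\cap\inte F'$. Two Jordan regions $F$ and $F'$ \emph{cross} if some curve in $F$ with both ends outside $F'$ and some curve in $F'$ with both ends outside $F$ cross an odd number of times.
\end{defi}

Buzaglo, Pinchasi and Rote \cite{BPR} observed that pseudo-disks do not cross. Neither do \emph{non-piercing} regions, for which both $F\setminus F'$ and $F'\setminus F$ are connected. In fact it suffices that one of the two differences is connected (Observation~\ref{obs:weak}); such regions are called \emph{weakly non-piercing} in \cite{RS}.

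A split edge clearly cannot be aligned. This is how it was shown in \cite{KP} that Theorem~\ref{thm:KP} fails for non-piercing families. We prove that nothing else can go wrong.

\begin{thm}\label{thm:noncross}
Let $\F$ be a finite family of Jordan regions, no two of which cross, and let $S$ be a finite point set. Then $\D(S,\F)$ has a plane drawing in which every edge that is not split is aligned. In particular, it has an aligned plane drawing if and only if no edge is split.
\end{thm}

Pseudo-disks never split an edge, so this contains Theorem~\ref{thm:KP}. In Section~\ref{sec:discussion} we show that the hypothesis on crossings is needed, and we extend the results to infinite families and to other surfaces.

As far as we know, Theorem~\ref{thm:KP} was the most general result on aligned plane drawings. More was known about planarity alone. Pyrga and Ray \cite{PR} and Raman and Ray \cite{RR} constructed planar supports for non-piercing regions, and Raman and Singh \cite{RS} constructed supports of genus at most $g$ for simply connected weakly non-piercing regions on an orientable surface of genus $g$. A support contains the Delaunay-graph, but these results do not keep an edge within all regions containing its endpoints.

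Kratochv\'il and Ueckerdt \cite{KU} studied how to connect disjoint point sets by disjoint curves, each within its own region. They proved that this is always possible for pseudo-disks, that for axis-parallel rectangles it suffices to check pairs, and that the general problem is NP-complete. Silveira, Speckmann and Verbeek \cite{SSV} conjectured a Helly-type property for a related problem with movable endpoints. In both problems a region may contain the endpoints of other curves, so Theorem~\ref{thm:helly} does not apply to them.

Our starting point is that a defining region contains no further points of $S$, and therefore determines the homotopy class of its edge. Fixing homotopy classes first and then correcting all paths by means of a potential is the idea behind Schrijver's disjoint paths algorithm \cite{Sch}. We carry this out in the universal cover, and obtain the edges as level sets of piecewise linear functions, in the manner of Dunwoody's tracks \cite{Dun}. We do not use Theorem~\ref{thm:KP} or the Hanani--Tutte theorem.

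\section{Proof of Theorem \ref{thm:helly}}\label{sec:helly}

An \emph{arc} is a simple curve that joins two points of $S$ and contains no other point of $S$. Two arcs are \emph{non-crossing} if they meet at most in common endpoints. As all our constraints are open sets, given arcs may be assumed to be polygonal. For an open set $U$ and arcs $\alpha,\gamma\subset U$, we write $\alpha\sim_U\gamma$ if $\alpha$ can be deformed into $\gamma$ within $U$, through curves that have the same endpoints and meet $S$ only there.

We need the following standard fact. It is stated in \cite[Proposition 2.2]{FM} for the sphere with three marked points, which is the one-point compactification of $U$.

\begin{lem}\label{lem:unique}
If $U$ is an open topological disk containing exactly two points of $S$, then $\alpha\sim_U\gamma$ for any two arcs $\alpha,\gamma\subset U$.
\end{lem}

\begin{obs}\label{obs:disk}
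Each component of the interior of the intersection of a nonempty family of Jordan regions is an open topological disk.
\end{obs}

Indeed, together with any simple closed curve, such a component contains the inside of that curve.

If an edge $e$ has an aligned arc, let $U_e$ be the component of the interior of $\bigcap\F_e$ containing it. Then $U_e$ is an open disk with $U_e\cap S=e$, and the aligned arcs for $e$ are exactly the arcs in $U_e$.

The next lemma, a variant of classical separation theorems in the plane, deals with a single edge.

\begin{lem}\label{lem:split}
If $\F$ is finite, then every edge that is not split has an aligned arc.
\end{lem}

\begin{proof}
Let $e=\{p,q\}$ and work on the Riemann sphere. By Borsuk's criterion \cite[Lemmas 61.2 and 62.2]{Mun}, a compact set $K$ avoiding $p$ and $q$ does not separate them if and only if its inclusion into the sphere minus $\{p,q\}$ is null-homotopic. Equivalently, $(z-p)/(z-q)$ has a continuous logarithm on $K$.

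For $F\in\F_e$ let $K_F$ be the complement of $\inte F$. It is compact and connected and contains $\infty$, so it carries a unique such logarithm $\lambda_F$ with $\lambda_F(\infty)=0$. As $e$ is not split, there is also a logarithm vanishing at $\infty$ on each union $K_F\cup K_{F'}$. By uniqueness it extends both $\lambda_F$ and $\lambda_{F'}$, so these agree on $K_F\cap K_{F'}$. Hence the $\lambda_F$ combine to a continuous logarithm on $\bigcup_{F\in\F_e}K_F$, and this set does not separate $p$ from $q$.
\end{proof}

Our central lemma passes from pairs of edges to the whole graph. We state it for all surfaces, since the proof is the same.

\begin{lem}\label{lem:glue}
Let $\Sigma$ be a closed connected surface, $S\subset\Sigma$ a finite set with $|S|\ge3$, and $G$ a simple graph on $S$. For every edge $e$ we are given an arc $\gamma_e$ joining its endpoints and a finite, possibly empty, family $\U_e$ of open sets containing $\gamma_e$. Suppose that the following hold for any two different edges $e$ and $f$.
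\begin{itemize}
\item[(i)] There are non-crossing arcs $\alpha\sim_\Sigma\gamma_e$ and $\beta\sim_\Sigma\gamma_f$.
\item[(ii)] For all $U\in\U_e$ and $V\in\U_f$ there are non-crossing arcs $\alpha\sim_U\gamma_e$ and $\beta\sim_V\gamma_f$.
\end{itemize}
Then $G$ can be drawn with pairwise non-crossing arcs so that each edge $e$ lies in every member of $\U_e$.
\end{lem}

Note that (i) follows from (ii) if no $\U_e$ is empty. The idea of the proof is as follows. In the universal cover each edge becomes a system of lines, and each constraint prescribes on which side of these lines certain points must be. If a point has to be in a half-plane, then it has to be in every larger one. By (ii) these derived requirements never conflict, and we can move all lines at once to meet them.

\begin{proof}
\emph{Step 1: lines and half-planes.}
Since $|S|\ge3$, the surface $\Sigma\setminus S$ has a complete hyperbolic metric of finite area. Write $\Sigma\setminus S=\HH/\Pi$, where $\HH$ is the open unit disk and the group $\Pi$ acts freely by isometries. We recall some standard facts (see, e.g., \cite[Chapter 1]{FM}). The preimage of a suitable punctured neighborhood of a point of $S$ is a disjoint union of horodisks. Their base points on the unit circle are the \emph{cusps} above that point. The stabilizer of a cusp is generated by a parabolic isometry, and only the identity of $\Pi$ fixes two cusps.

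Each lift of an arc $\gamma$ converges to two cusps, one above each endpoint. We call the geodesic joining them a \emph{line} of $\gamma$. An element of $\Pi$ preserving this line fixes both cusps, as they lie above different points. Thus $\Pi$ acts freely on the lines of $\gamma$, and different lifts have different lines.

A lift together with its two cusps divides the closed unit disk into two \emph{sides}, each containing an open interval of the unit circle. The same holds for a line, whose sides we call \emph{half-planes}. For a half-plane $h$ of a line of $\gamma$, let $\bar h$ be the opposite half-plane, and let $h^\gamma$ be the side of the corresponding lift that contains the same interval as $h$. We use two simple facts.
\begin{itemize}
\item[(A)] If $\alpha\sim_U\gamma$, then $\alpha$ and $\gamma$ have the same lines. A point of $\HH$ or a cusp above $\Sigma\setminus U$ belongs to $h^\alpha$ if and only if it belongs to $h^\gamma$.
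\item[(B)] Suppose that a lift of $\alpha$ and a lift of $\beta$ are disjoint in $\HH$ and have different lines. Then these lines are disjoint in $\HH$. If $h$ and $k$ are disjoint half-planes of the respective lines, then $h^\alpha\cap k^\beta=\emptyset$.
\end{itemize}
For (A), the deformation lifts to the closed disk, keeps the two cusps fixed, and avoids the point in question. For (B), the ends of the two lifts cannot alternate on the circle, and each lift lies on the side of the other that is indicated by its ends.

From now on, lines and half-planes are those of the arcs $\gamma_e$. Each of them belongs to a unique edge, as $G$ is simple. By (i), (A) and (B), the lines are pairwise disjoint in $\HH$. They project to finitely many geodesics running between points of $S$. So a compact subset of $\HH$ meets only finitely many lines, and a small enough horodisk at a cusp meets only lines ending at that cusp. This implies the following.
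\begin{itemize}
\item[(C)] Any two points, each of which is in $\HH$ or is a cusp, lie on opposite sides of only finitely many lines.
\end{itemize}

\emph{Step 2: the forced vertices.}
Fix two arcs as in (ii) for every choice of $e,f,U,V$. For $U\in\U_e$, the \emph{witnesses} of $(e,U)$ are $\gamma_e$ and the arcs $\alpha\sim_U\gamma_e$ fixed in this way. There are finitely many, and they are compact subsets of $U$. Take a triangulation of $\Sigma$, with $S$ among its vertices, so fine that no triangle contains two points of $S$, and every closed triangle meeting a witness of some $(e,U)$ is contained in $U$. Lift it to $\HH$, regarding the cusps as vertices. The other vertices are called \emph{ordinary}. After a small perturbation, no ordinary vertex lies on a line.

Let $h$ be a half-plane belonging to $e$. A lifted triangle $t$ is \emph{forced into $h$} if $t\subset h^{\gamma_e}$ and, for some $U\in\U_e$, the projection of $t$ is not contained in $U$. In this case $t$ avoids the lifts of all witnesses of $(e,U)$ and has a point above $\Sigma\setminus U$. So (A) gives $t\subset h^\alpha$ for every witness $\alpha$ of $(e,U)$.

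Let $O_h$ be the set of ordinary vertices of the triangles forced into $h$. Then
\[
h\cap k=\emptyset\quad\Longrightarrow\quad O_h\cap O_k=\emptyset .
\]
Indeed, this is clear for $k=\bar h$. If $h$ and $k$ have different lines but belong to the same edge $e$, apply (B) to two lifts of $\gamma_e$. If they belong to different edges, suppose that a vertex is in $O_h$ because of $(e,U)$ and in $O_k$ because of $(f,V)$. Then it is in $h^\alpha\cap k^\beta$ for the two arcs fixed for $e,f,U,V$, contrary to (B).

Consequently, the sets $P_h=\bigcup_{k\subseteq h}O_k$ satisfy
\begin{equation}\label{eq:P}
P_h\cap P_{\bar h}=\emptyset,\qquad\text{and}\qquad P_h\subseteq P_k\ \text{ whenever }h\subseteq k.
\end{equation}

\emph{Step 3: moving the lines.}
Let $s_h$ be the signed hyperbolic distance from the line of $h$, positive in $h$. For an ordinary vertex $u$ put
\[
\varphi_h(u)=\tanh s_h(u)+
\begin{cases}
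2&\text{if }u\in P_h,\\
-2&\text{if }u\in P_{\bar h},\\
0&\text{otherwise.}
\end{cases}
\]
This value is never zero. At a cusp let $\varphi_h$ be $1$, $-1$ or $0$ according as the cusp is in $h$, is in $\bar h$, or is an end of their line. Extend $\varphi_h$ affinely to each triangle, using barycentric coordinates lifted from $\Sigma$. We have $\varphi_{\bar h}=-\varphi_h$, so the zero set of $\varphi_h$ in $\HH$ depends only on the line $\ell$ of $h$. Denote it by $Z_\ell$. The construction is invariant under $\Pi$, that is, $gZ_\ell=Z_{g\ell}$ for $g\in\Pi$.

\emph{The sets $Z_\ell$ are pairwise disjoint.} Two different lines are disjoint, so they have half-planes $h\subsetneq k$. Then $s_h<s_k$ everywhere in $\HH$. By \eqref{eq:P}, applied also to $\bar k\subset\bar h$, we get $\varphi_h<\varphi_k$ at the ordinary vertices. Clearly $\varphi_h\le\varphi_k$ at the cusps. Every point of $\HH$ has a positive barycentric coordinate at some ordinary vertex, so $\varphi_h<\varphi_k$ throughout $\HH$, and the two functions have no common zero there.

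\emph{If $\ell$ belongs to $e$ and $U\in\U_e$, then $Z_\ell$ projects into $U$.} Take a triangle $t$ whose projection is not contained in $U$. It avoids the lifts of $\gamma_e$, so it is forced into one of the half-planes $h$ of $\ell$. Its ordinary vertices are in $P_h$, and its cusp, if it has one, is in $h$. Hence $\varphi_h>0$ on $t$.

\emph{Step 4: finding the arcs.}
We claim that $Z_\ell$ contains a path between the ends $\xi$ and $\eta$ of $\ell$.

Call an ordinary vertex $u$ \emph{exceptional} for $h$ if $u\in P_h\setminus h$. We first check that a fixed $u$ is exceptional for only finitely many $h$. If it is exceptional for $h$, then $u\in k^{\gamma_e}\setminus k$ for some half-plane $k\subseteq h$, belonging to some edge $e$. For each $e$, join $u$ by a geodesic ray to a cusp $\zeta$ above a point of $S\setminus e$. This ray meets only finitely many lifts and lines of $\gamma_e$. For the half-planes $k$ of all remaining lines of $\gamma_e$,
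\[
u\in k^{\gamma_e}\iff\zeta\in k^{\gamma_e}\iff\zeta\in k\iff u\in k.
\]
So there are finitely many possibilities for $k$. For each of them, (C) leaves finitely many $h\supseteq k$ with $u\notin h$.

The ordinary vertices form finitely many orbits under $\Pi$, and $\Pi$ acts freely on the half-planes. Hence each $h$ has only finitely many exceptional vertices. In the same way, (C) implies that only finitely many $1$-cells of the lifted triangulation have their ends on opposite sides of a given line.

Now let $h$ be a half-plane of $\ell$. At a vertex that is exceptional for neither $h$ nor $\bar h$, the sign of $\varphi_h$ is that of the side of $\ell$ containing the vertex. As ordinary vertices have finite degree, $\varphi_h$ takes both signs on only finitely many $1$-cells. In each triangle containing such a $1$-cell, the zero set is a segment. It joins interior points of two such $1$-cells, or an interior point of one of them to $\xi$ or $\eta$. The other triangles do not meet $Z_\ell$. Thus $Z_\ell\cup\{\xi,\eta\}$ is a finite graph in which all vertices other than $\xi$ and $\eta$ have degree two.

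The neighbors of $\xi$ in the triangulation form a two-way infinite path of ordinary vertices, which is shifted along itself by the stabilizer of $\xi$. In the upper half-plane model with $\xi=\infty$, the line $\ell$ is vertical and this stabilizer consists of horizontal translations. So the two tails of the path lie on opposite sides of $\ell$, and $\varphi_h$ changes sign an odd number of times along it. This number is the degree of $\xi$ in our finite graph. The component of $\xi$ must contain another vertex of odd degree, which can only be $\eta$. This proves the claim.

Finally, for each edge $e$ choose one of its lines $\ell$, and project a simple path in $Z_\ell$ between the ends of $\ell$ to $\Sigma$. The projection is injective, because $gZ_\ell=Z_{g\ell}$ is disjoint from $Z_\ell$ for $g\ne1$. So we obtain an arc joining the endpoints of $e$. By Step 3, it lies in every member of $\U_e$, and the arcs of different edges are non-crossing.
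\end{proof}

To use Lemma~\ref{lem:glue} in the plane, we take $\Sigma$ to be the sphere and add $\infty$ to $S$ as an isolated vertex. If the graph has an edge, then we have at least three points, and the resulting drawing avoids $\infty$.

\begin{proof}[Proof of Theorem \ref{thm:helly}]
Clearly (a) implies (b). It also implies (c), since $\D(S,\F')$ is a subgraph of $\D(S,\F)$.

Assume (b). For each edge $e$ choose an aligned arc $\gamma_e$ and let $\U_e=\{U_e\}$. By Lemma~\ref{lem:unique}, every aligned arc $\alpha$ for $e$ satisfies $\alpha\sim_{U_e}\gamma_e$. So (b) gives condition (ii) of Lemma~\ref{lem:glue}, and (a) follows.

Assume (c), and fix a defining region $A_e$ for each edge $e$. Applying (c) to the families $\{A_e,B,B'\}$ with $B,B'\in\F_e$, we see that $e$ is not split. By Lemma~\ref{lem:split} it has an aligned arc $\gamma_e$. Let
\[
\U_e=\{\inte A_e\cap\inte B: B\in\F_e\}.
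\]
Take two different edges $e,f$, and sets $U=\inte A_e\cap\inte B\in\U_e$ and $V=\inte A_f\cap\inte D\in\U_f$. Applying (c) to $\{A_e,B,A_f,D\}$ gives non-crossing arcs $\alpha\subset U$ for $e$ and $\beta\subset V$ for $f$. The arcs $\alpha$ and $\gamma_e$ lie in the same component of $U$. By Observation~\ref{obs:disk} this component is an open disk, and it meets $S$ in $e$. So $\alpha\sim_U\gamma_e$ by Lemma~\ref{lem:unique}, and likewise $\beta\sim_V\gamma_f$. Lemma~\ref{lem:glue} again yields (a).

It remains to show that three regions are not enough. Let $S$ consist of
\[
x=(-3,-2),\quad y=(3,-2),\quad z=(-3,2),\quad w=(3,2).
\]
Let $\gamma$ be the polygonal path through $x,(0,1),y$, and $\delta$ the one through $z,(0,-1),w$. Put $A=[-4,4]\times[-3,\frac32]$ and $C=[-5,5]\times[-\frac32,3]$. Let $B$ be a thin Jordan region around the union of $\gamma$ and the segment $yw$, and $D$ one around the union of $\delta$ and the segment $zx$.

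The Delaunay-graph of $\{A,B,C,D\}$ has the two edges $xy$ and $zw$, defined by $A$ and $C$. In an aligned drawing they lie in $B$ and $D$, respectively, so they cross near $(-1,0)$. If $A$ or $C$ is deleted, then a single edge remains, and it can be drawn as $\gamma$ or $\delta$. If $B$ is deleted, we can use the segment $xy$ and $\delta$. If $D$ is deleted, we can use $\gamma$ and the segment $zw$.
\end{proof}

\section{Proof of Theorem \ref{thm:noncross}}\label{sec:noncross}

Consider two curves, neither of which passes through an end of the other. Recall that the parity of their number of crossings, counted after a small perturbation, is well defined. It is additive under concatenation, and it does not change under deformations during which neither curve meets an end of the other.

\begin{obs}\label{obs:weak}
If $F\setminus F'$ is connected or empty, then $F$ and $F'$ do not cross.
\end{obs}

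\begin{proof}
Fix a curve $\beta\subset F'$ with ends outside $F$, and a point $a\in F\setminus F'$. For $a'\in F\setminus F'$, consider the parity with which $\beta$ crosses a curve in $F$ from $a$ to $a'$. As $F$ is simply connected, this does not depend on the curve. It is a locally constant function of $a'$ and is even for $a'=a$, so it is always even.
\end{proof}

\begin{lem}\label{lem:two}
Suppose that no two members of $\F$ cross. If two different edges $e$ and $f$ both have aligned arcs, then they have non-crossing aligned arcs.
\end{lem}

\begin{proof}
Write $U=U_e$ and $V=U_f$. Choose polygonal arcs $\gamma\subset U$ and $\delta\subset V$ in general position, with as few crossings as possible. Suppose that they cross at a point $c$.

The common points of the two arcs divide $\gamma$ into pieces. We claim that a piece $P$ ending at $c$ is not contained in $V$. This is clear if the other end $c'$ of $P$ is in $e\setminus f$, since $V\cap S=f$. Otherwise $c'$ is a crossing or a common endpoint. If $P\subset V$, replace the part of $\delta$ between $c$ and $c'$ by $P$. The result is an arc in $V$, because the interior of $P$ avoids $\delta$. Push it slightly off $P$, to the side of $\gamma$ on which the retained part of $\delta$ leaves $c$. This removes the crossing at $c$ and does not increase the number of other crossings, contradicting minimality.

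So we can follow $\gamma$ from $c$ in both directions until we reach the boundary of $V$, without meeting $\delta$ again. A boundary point of $V$ is not in the interior of $\bigcap\F_f$, so arbitrarily close to it there are points outside $\bigcap\F_f$. The same holds with the two edges exchanged. Extending the two subarcs slightly, we get a curve in $U$ with ends $a_0,a_3\notin\bigcap\F_f$, and a curve in $V$ with ends $b_0,b_3\notin\bigcap\F_e$, which cross exactly once.

For $a,a'\in U\setminus V$ and $b,b'\in V\setminus U$, let $\langle a,a';b,b'\rangle\in\mathbb Z_2$ be the crossing parity of a curve in $U$ from $a$ to $a'$ and a curve in $V$ from $b$ to $b'$. It does not depend on the curves, as $U$ and $V$ are simply connected. We have just seen that $\langle a_0,a_3;b_0,b_3\rangle=1$.

Let $D_1\in\F_f$ be a region missing $a_0$. Since $a_0\in U$, we have $D_1\notin\F_e$, so $D_1$ also misses an endpoint $a_1$ of $e$. Similarly, some $D_3\in\F_f$ misses $a_3$ and an endpoint $a_2$ of $e$, possibly equal to $a_1$. Neither $a_1$ nor $a_2$ is an endpoint of $f$, so a defining region $D_2$ of $f$ misses both. Thus $a_0,\dots,a_3\in U\setminus V$, and $D_i\in\F_f$ misses $a_{i-1}$ and $a_i$ for $i=1,2,3$. In the same way we find $b_1,b_2\in V\setminus U$ and regions $B_j\in\F_e$ missing $b_{j-1}$ and $b_j$ for $j=1,2,3$.

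Now $U\subset B_j$ and $V\subset D_i$, and the regions $B_j$ and $D_i$ do not cross. Therefore $\langle a_{i-1},a_i;b_{j-1},b_j\rangle=0$ for all $i$ and $j$. Adding these nine equations gives $\langle a_0,a_3;b_0,b_3\rangle=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncross}]
Fix a defining region $A_e$ for each edge $e$. If $e$ is not split, let $\gamma_e$ be an aligned arc, given by Lemma~\ref{lem:split}, and put $\U_e=\{U_e\}$. If $e$ is split, let $\gamma_e$ be any arc in $\inte A_e$ and put $\U_e=\emptyset$.

For two different edges $e$ and $f$, Lemma~\ref{lem:two} applied to the family $\{A_e,A_f\}$ gives non-crossing arcs in $\inte A_e$ and $\inte A_f$. By Lemma~\ref{lem:unique}, they satisfy condition (i) of Lemma~\ref{lem:glue}. If neither edge is split, then Lemma~\ref{lem:two} applied to $\F$, again with Lemma~\ref{lem:unique}, gives condition (ii). The drawing provided by Lemma~\ref{lem:glue} is as required.
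\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Families that always admit an aligned plane drawing}

We can now describe exactly the families which, together with their subfamilies, satisfy the conclusion of Theorem~\ref{thm:KP}.

\begin{cor}\label{cor:always}
For a finite family $\F$ of Jordan regions the following are equivalent.
\begin{itemize}
\item[(a)] $\D(S,\F')$ has a plane drawing aligned with $\F'$ for every $S$ and every $\F'\subseteq\F$.
\item[(b)] No two members $F,F'$ of $\F$ cross, and $\inte F\cap\inte F'$ is always connected or empty.
\end{itemize}
\end{cor}

\begin{proof}
Under (b) no edge is split, so Theorem~\ref{thm:noncross} gives (a). Conversely, if $\inte F\cap\inte F'$ is disconnected, then two points in different components form a split edge for $\{F,F'\}$. If $F$ and $F'$ cross, let $S$ consist of the four ends of two curves showing this, moved slightly into the interiors of their regions. Then $\D(S,\{F,F'\})$ has two edges. As $F$ and $F'$ are simply connected, these cross an odd number of times in every aligned drawing.
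\end{proof}

In the last example neither edge is split. So the conclusion of Theorem~\ref{thm:noncross} fails for \emph{every} crossing pair of regions, with a suitable $S$.

Let us verify that pseudo-disks satisfy (b). If two of them are nested or have disjoint interiors, this is immediate from Observation~\ref{obs:weak}. Otherwise the boundary of $F'$ meets $\inte F$ in a single crosscut, which divides $\inte F$ into a part inside $F'$ and a part outside $F'$. Then both $\inte F\cap\inte F'$ and $F\setminus F'$ are connected.

\subsection{Infinite families}

The proofs use the finiteness of $\F$ only in Lemma~\ref{lem:split} and in deducing (a) from (c) in Theorem~\ref{thm:helly}. The remaining arguments therefore give the following.

\begin{cor}
Let $\F$ be any family of Jordan regions and $S$ a finite point set. Then $\D(S,\F)$ has an aligned plane drawing if and only if every set of at most two of its edges has one. If no two members of $\F$ cross, then $\D(S,\F)$ has a plane drawing in which every edge that has an aligned arc is aligned.
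\end{cor}

Here it matters that an aligned edge lies in the interior of $\bigcap\F_e$. An infinite pseudo-disk family is constructed in \cite{KP} in which these intersections, for two edges, are overlapping polygonal paths.

\subsection{Other surfaces}

\begin{cor}
Theorems~\ref{thm:helly} and~\ref{thm:noncross} hold for families of closed topological disks on any closed connected surface $\Sigma$ other than the sphere, with crossing-free drawings on $\Sigma$ in place of plane drawings.
\end{cor}

\begin{proof}
We may assume that $|S|\ge3$ whenever Lemma~\ref{lem:glue} is needed, since otherwise there is at most one edge. The only steps that used the plane are Observation~\ref{obs:disk} and Lemma~\ref{lem:split}. The former remains true because a simple closed curve bounds at most one disk in $\Sigma$.

For the latter, let $e=\{p,q\}$ be an edge that is not split. Lift the members of $\F_e$ to the universal cover of $\Sigma$ so that they all contain the same lift $\tilde p$ of $p$. Then they all contain the same lift $\tilde q$ of $q$, and no two of them split $\{\tilde p,\tilde q\}$. The cover is either the plane or, if $\Sigma$ is the projective plane, the sphere. In the second case all lifted regions miss the antipode of $\tilde p$, which we take as $\infty$. Now apply Lemma~\ref{lem:split} and project the resulting arc to $\Sigma$.
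\end{proof}

The sphere has to be excluded. There the complements of the regions may form a long necklace separating the two points of $S$, although no proper subfamily of the necklace separates them.

\subsection{Regions with holes}

No version of Theorem~\ref{thm:helly} with a bounded number of regions holds if holes are allowed. Take the unit circles centered at $(3i/2,0)$ for $1\le i\le n$, and let $S$ consist of their top and bottom points. For $1<i<n$ let $F_i$ be a thin annulus around the $i$th circle. Let $F_1$ be a thin neighborhood of the right half of the first circle, and $F_n$ a thin neighborhood of the left half of the last.

Each edge must follow one half of its circle. The right half of each circle crosses the left half of the next, and no other halves of different circles meet. So there is no aligned plane drawing. But if any $F_j$ is deleted, we can use the right halves for $i<j$ and the left halves for $i>j$.

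The regions in this example pierce each other. Non-piercing regions with holes are allowed in \cite{RR}, and our method does not cover them, because a hole leaves a choice for the homotopy class of an edge. We leave open whether such families have an aligned plane drawing whenever each edge has an aligned arc.

\begin{thebibliography}{99}

\bibitem{AKP} E. Ackerman, B. Keszegh and D. P\'alv\"olgyi, Coloring Delaunay-edges and their generalizations, arXiv:1806.03931.

\bibitem{BPR} S. Buzaglo, R. Pinchasi and G. Rote, Topological hypergraphs, in: \emph{Thirty Essays on Geometric Graph Theory}, Springer, 2013, 71--81.

\bibitem{Dun} M. J. Dunwoody, The accessibility of finitely presented groups, \emph{Invent. Math.} 81 (1985), 449--457.

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{KP} B. Keszegh and D. P\'alv\"olgyi, Aligned plane drawings of the generalized Delaunay-graphs for pseudo-disks, arXiv:1806.04217.

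\bibitem{KU} J. Kratochv\'il and T. Ueckerdt, Non-crossing connectors in the plane, arXiv:1201.0917.

\bibitem{MSW} J. Matou\v{s}ek, R. Seidel and E. Welzl, How to net a lot with little: small $\varepsilon$-nets for disks and halfspaces, \emph{Proc. 6th Symposium on Computational Geometry} (1990), 16--22.

\bibitem{Mun} J. R. Munkres, \emph{Topology}, 2nd edition, Prentice Hall, 2000.

\bibitem{PR} E. Pyrga and S. Ray, New existence proofs for $\varepsilon$-nets, \emph{Proc. 24th Symposium on Computational Geometry} (2008), 199--207.

\bibitem{RR} R. Raman and S. Ray, Constructing planar support for non-piercing regions, \emph{Discrete Comput. Geom.} 64 (2020), 1098--1122.

\bibitem{RS} R. Raman and K. Singh, On supports for graphs of bounded genus, \emph{Discrete Math. Theor. Comput. Sci.} 28:2 (2026), arXiv:2503.21287.

\bibitem{Sch} A. Schrijver, Finding $k$ disjoint paths in a directed planar graph, \emph{SIAM J. Comput.} 23 (1994), 780--788.

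\bibitem{SSV} R. I. Silveira, B. Speckmann and K. Verbeek, Non-crossing paths with geographic constraints, \emph{Discrete Math. Theor. Comput. Sci.} 21:3 (2019), arXiv:1708.05486.

\end{thebibliography}

\end{document}
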